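\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\no}[1]{{:}\,#1\,{:}}

\begin{document}

\title{Quantum Clifford-Hopf Algebras and $R$-matrices\\ of Arbitrary Genus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We enlarge the quantum Clifford-Hopf algebras $\widehat{CH_q(2M)}$ by requiring only that the anticommutators be central, and attach a family of $2^M$-dimensional irreps to every compact Riemann surface of genus $M$. Their intertwiners are obtained in closed form. They are regular solutions to the Yang-Baxter equation whose spectral parameter is a point of the Jacobian together with a scale. For $M\geq 2$ they are inequivalent to the known twisted products of elliptic $R$-matrices. Hyperelliptic surfaces yield Suzuki's generalized $XY$ model, with all its couplings, from a single family of commuting transfer matrices. We also construct a regular Lax operator and an $R$-matrix for every translation invariant quadratic fermion chain of finite range.
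\end{abstract}

\subsection*{1. Introduction}

When a solution to the Yang-Baxter equation intertwines irreps of a Hopf algebra, the center of the algebra constrains its spectral parameters. A good example is the free fermionic 8-vertex model in a magnetic field \cite{F,BS}, whose elliptic curve arises in this way from the Clifford-Hopf algebra $\widehat{CH_q(2)}$ \cite{U}.

L\'opez extended this construction to $\widehat{CH_q(2M)}$ and obtained $R$-matrices for irreps of dimension $2^M$ \cite{L}. They are Drinfeld twists of a product of $M$ 8-vertex matrices, so they involve $M$ independent elliptic curves. With equal parameters on the $M$ layers, their hamiltonian is Suzuki's generalized $XY$ chain \cite{S} with spins coupled only at distance $M$. The general chain is reached in \cite{L} by adding hamiltonians that come from different algebras and different $R$-matrices.

Curves of higher genus are known in other integrable models. The rapidities of the chiral Potts model and its extensions lie on special curves \cite{BPA,BKMS}. Theta functions of arbitrary curves parametrize three-dimensional Boltzmann weights \cite{GPS} and dimer models \cite{Fo}, but there the argument of the theta function moves from site to site. Two-layer solutions built on the free fermionic 8-vertex matrix appear in \cite{Ko}. As for spin chains, the Reshetikhin condition has recently been shown to imply an $R$-matrix of difference form for nearest neighbour hamiltonians \cite{SSI}. Outside that class there are constructions for particular models, such as the $XY$ chain in a field and the Hubbard chain \cite{Z}. For longer range there is a general Lax formalism \cite{GP}, with few explicit solutions \cite{MF}.

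Here we replace the $M$ elliptic curves of \cite{L} by the Jacobian of an arbitrary curve of genus $M$, keeping the dimension $2^M$. The required enlargement of the algebra is described in sect.~2. In sect.~3 we give the $R$-matrices, formula (\ref{R}), and prove the Yang-Baxter equation in its ordinary vertex form. In sect.~4 we show that they cannot be reduced to those of \cite{L} and that all their spectral parameters are essential. To our knowledge these solutions are new. Sect.~5 derives the complete Suzuki hamiltonian, and then any quadratic chain of finite range, from a regular Lax operator.

\subsection*{2. The enlarged Clifford-Hopf algebra}

Let $\mathcal A_N$ be generated by $\Gamma_1,\ldots,\Gamma_N$, a grading operator $\gamma$ and invertible central elements $K_1,\ldots,K_N$, subject to
\begin{equation}
\gamma^2=1,\qquad \{\gamma,\Gamma_a\}=0,\qquad
C_{ab}\equiv\{\Gamma_a,\Gamma_b\}\ \mbox{ central}.
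\end{equation}
It is a Hopf algebra, with $\gamma$ and $K_a$ group-like, the counit vanishing on $\Gamma_a$, and
\begin{equation}
\Delta(\Gamma_a)=\Gamma_a\otimes1+K_a\gamma\otimes\Gamma_a,\qquad
S(\Gamma_a)=-K_a^{-1}\gamma\,\Gamma_a .
\end{equation}
Centrality is preserved, since $S(C_{ab})=-K_a^{-1}K_b^{-1}C_{ab}$ and
\begin{equation}
\Delta(C_{ab})=C_{ab}\otimes1+K_aK_b\otimes C_{ab}. \label{DC}
\end{equation}
To recover $\widehat{CH_q(D)}$, take $N=2D$ and $a=(i,\mu)$ with $i=0,1$. In the notation of \cite{L}, put $\gamma=\Gamma_{D+1}$, $K_a=q^{E^{(i)}_\mu}$ and $\Gamma_a=(q^{-1}-q)^{1/2}K_a^{1/2}\Gamma^{(i)}_\mu$. The additional relations of that algebra then read
\begin{equation}
C_{(i,\mu)(i,\nu)}=2\delta_{\mu\nu}\,(1-K_{(i,\mu)}^2). \label{extra}
\end{equation}

In a finite dimensional irrep $V$ of $\mathcal A_N$, the $K_a$ take values $\lambda_a$ and $C$ becomes a numerical symmetric matrix. A combination of the $\Gamma_a$ along a null vector of $C$ squares to zero and anticommutes with $\gamma$ and all the $\Gamma_b$. Its kernel is a nonzero submodule, so it acts as zero. What remains is an ordinary Clifford algebra with ${\rm rank}\,C+1$ generators, counting $\gamma$. Hence for ${\rm rank}\,C=2n$ there are two irreps of dimension $2^n$, which differ in the sign of $\gamma$. For ${\rm rank}\,C=2n-1$ there is one, also of dimension $2^n$. We shall only use even ranks.

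Let $W$ be the linear span of the $\Gamma_a$ in $V$. On $V\otimes V'$ we identify $W$ with $W\otimes1$ and $W'$ with $\gamma\otimes W'$, so that they anticommute. An intertwiner is a map $\check R:V\otimes V'\to V'\otimes V$ with
\begin{equation}
\check R\,\Delta_{VV'}(g)=\Delta_{V'V}(g)\,\check R\qquad \forall g\in\mathcal A_N .
\end{equation}
If the $\Delta(\Gamma_a)$ span $W\oplus W'$, they generate all the operators on $V\otimes V'$. A nonzero intertwiner is then invertible and unique up to a factor.

As in \cite{U}, the center restricts the irreps that admit an invertible intertwiner. By (\ref{DC}) we need $C_{ab}(1-\lambda'_a\lambda'_b)=C'_{ab}(1-\lambda_a\lambda_b)$. We therefore look for families with
\begin{equation}
C_{ab}=c_{ab}\,(1-\lambda_a\lambda_b), \label{mod}
\end{equation}
where the moduli $c_{ab}$ are fixed. The difficulty is to vary the $\lambda_a$ while keeping the rank of $C$ small. In \cite{L} this is achieved by making $C$ block diagonal. Once (\ref{extra}) is dropped, every Riemann surface provides a solution.

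\subsection*{3. Intertwiners of arbitrary genus}

Let $X$ be a compact Riemann surface of genus $M\geq1$, with theta functions $\theta[\delta]$ and prime form $E(P,Q)$ \cite{Fay,Mu}. Points in the argument of a theta function stand for their Abel images. Choose a nonzero half-integer characteristic $\eta$. It defines a connected unramified double cover $\Sigma\to X$, of genus $2M-1$, whose sheets are exchanged by an involution $\sigma$.

Choose also $\delta$ with $2\delta\equiv\eta$ and $\theta[\delta](0)\neq0$. This is possible because the $4^M$ theta functions with half-integer characteristics have no common zero (Lefschetz's theorem, \cite{Mu}, ch.~II). For $P,Q\in\Sigma$ set
\begin{equation}
c(P,Q)=\frac{\theta[\delta](P-Q)-\theta[\delta](Q-P)}{E(P,Q)} . \label{c}
\end{equation}
We shall use only two properties of this kernel.
\begin{itemize}
\item[(i)] It is nonzero and symmetric. In each variable it is a meromorphic section of a line bundle $\mathcal L$ on $\Sigma$, of degree $2M-2$, which has no nonzero holomorphic sections.
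\item[(ii)] Its only singularity is a simple pole along $Q=\sigma P$.
\end{itemize}
To check them, recall that $\theta[\delta](P-Q)/E(P,Q)$ is proportional to the Szeg\H{o} kernel (\cite{Fay}, ch.~II). Its only singularity is a simple pole on the diagonal of $X\times X$. It is a section of $\kappa_+$ in $P$ and of $\kappa_-$ in $Q$, where $\kappa_\pm$ are the twists of a spin bundle by the characteristics $\pm\delta$. These bundles have degree $M-1$, and they have no holomorphic sections because $\theta[\delta](0)\neq0$. Since $2\delta\equiv\eta$, they have the same pull-back $\mathcal L$ to $\Sigma$, and $H^0(\mathcal L)=H^0(\kappa_+)\oplus H^0(\kappa_-)=0$. The two terms of (\ref{c}) are exchanged by $P\leftrightarrow Q$, and their poles cancel at $Q=P$. On the other sheet their relative sign is reversed and the poles add.

The residue in (ii) is a nonzero holomorphic section of a bundle of degree $2\deg\mathcal L-(4M-4)=0$, so it vanishes nowhere.

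\medskip
The irreps will be labelled by nonzero meromorphic functions $m$ on $\Sigma$ which have simple poles and are odd, $m(\sigma P)=-m(P)$. Write the poles as $P_1,\ldots,P_{2n}$, with $P_{\bar\imath}=\sigma P_i$ and $\bar\imath=i\pm n$. The main example is
\begin{equation}
m(P)=t\,\frac{\theta[\eta](P-u)}{\theta(P-u)},\qquad u\in\mathbb C^M,\quad t\in\mathbb C^* . \label{m}
\end{equation}
By Riemann's theorem, for generic $u$ the denominator has $M$ simple zeros on $X$, and they determine $u$ modulo periods. The numerator vanishes at none of them for generic $u$, because the theta divisor is irreducible and differs from its translates. Thus $n=M$ for the family (\ref{m}).

Fix trivializations of $\mathcal L$ near the poles and put $\rho_i=\lim_{P\to P_i}m(P)/c(P,P_{\bar\imath})\neq0$. Then
\[
c(P,Q)\,\big(m(P)+m(Q)\big)=\sum_{i=1}^{2n}\rho_i\,c(P,P_{\bar\imath})\,c(Q,P_i).
\]
Indeed, the left side is regular at $P=\sigma Q$ because $m$ is odd, and both sides have the same residues at $P=P_i$. Their difference is a holomorphic section of $\mathcal L$, hence zero. The sections $c(\cdot,P_i)$ have different poles and so are linearly independent. The symmetry of the left side therefore gives $\rho_{\bar\imath}=\rho_i$. Choosing $\sqrt{\rho_{\bar\imath}}=\sqrt{\rho_i}$, we obtain
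\begin{equation}
c(P,Q)\,\big(m(P)+m(Q)\big)=\sum_{i=1}^{2n}\phi_{\bar\imath}(P)\,\phi_i(Q),
\qquad \phi_i(P)=\sqrt{\rho_i}\;c(P,P_i). \label{bez}
\end{equation}
Finite rank identities of this type are familiar from Bezoutians and de Branges spaces on Riemann surfaces \cite{SV,APV}.

Let $V_m$ be the $2^n$-dimensional Fock space of fermions with $\{\psi_i,\psi_j\}=\delta_{j\bar\imath}$, graded by $\gamma=\prod_{i=1}^n[\psi_i,\psi_{\bar\imath}]$. Define
\begin{equation}
\Phi(P)=\sum_{i=1}^{2n}\phi_i(P)\,\psi_i,\qquad
\Gamma(P)=\frac{\sqrt2\,\Phi(P)}{m(P)+1},\qquad
\lambda(P)=\frac{m(P)-1}{m(P)+1}.
\end{equation}
Note that $\lambda(\sigma P)=1/\lambda(P)$. Equation (\ref{bez}) becomes
\begin{equation}
\{\Gamma(P),\Gamma(Q)\}=c(P,Q)\,\big(1-\lambda(P)\lambda(Q)\big). \label{GG}
\end{equation}
Take any points $Z_1,\ldots,Z_N$ where $m\neq\pm1$, with fixed trivializations of $\mathcal L$. Then $\Gamma_a=\Gamma(Z_a)$ and $K_a=\lambda(Z_a)$ define a representation of $\mathcal A_N$. It has the form (\ref{mod}), with moduli $c_{ab}=c(Z_a,Z_b)$ that do not depend on $m$.

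We call $m_1,\ldots,m_k$ {\it compatible} if no zero of any $\lambda_i$ is a pole of any $\lambda_j$. This holds when they are all equal, and it can always be arranged by generic rescalings of the $m_i$. For compatible functions, the iterated coproducts
\begin{equation}
\Gamma^{[1]}(P)+\lambda_1(P)\Gamma^{[2]}(P)+\lambda_1(P)\lambda_2(P)\Gamma^{[3]}(P)+\cdots,\qquad P\in\Sigma, \label{span}
\end{equation}
span $W_1\oplus\cdots\oplus W_k$. Otherwise there would be a nontrivial relation $a_1+\lambda_1a_2+\lambda_1\lambda_2a_3+\cdots=0$, where $a_j=\{A_j,\Gamma^{[j]}\}$ and $A_j\in W_j$. The poles of $a_j$ are bounded, with multiplicity, by those of $\lambda_j$. The last nonzero $a_j$ equals $-\sum_{i<j}a_i/(\lambda_i\cdots\lambda_{j-1})$, so its poles must also be zeros of some $\lambda_i$. It then has no poles, which contradicts (i).

In particular, for the family (\ref{m}) and $N=4M$ generic points $Z_a$, both $V_m$ and the compatible products $V_m\otimes V_{m'}$ are irreducible. The number of odd generators and the dimension are those of \cite{L}.

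\medskip
We can now write the $R$-matrix. Let $m,m'$ have no common pole, and mark with a prime everything that belongs to $m'$. Let $\Pi$ be the graded permutation, and let $\no{\ }$ denote antisymmetric ordering, inside which the fermions are multiplied as Grassmann variables. Set
\begin{align}
\check R_{mm'}&=\Pi\,R_{mm'},\qquad R_{mm'}=(\gamma\otimes\gamma)\,\no{e^{2\omega}}\,, \label{R}\\
\omega&=\sum_{i=1}^{n}m'(P_i)\,\psi_i\psi_{\bar\imath}
-\sum_{j=1}^{n'}m(P'_j)\,\psi'_j\psi'_{\bar\jmath}
+\sum_{i=1}^{2n}\sum_{j=1}^{2n'}\sqrt{\rho_i}\sqrt{\rho'_j}\;c(P_i,P'_j)\,\psi_i\psi'_j . \nonumber
\end{align}
Our main result is the following. {\it The matrix (\ref{R}) intertwines $V_m\otimes V_{m'}$ with $V_{m'}\otimes V_m$ for every choice of the points $Z_a$, and it is invertible when $m,m'$ are compatible. For any three functions with disjoint sets of poles it satisfies
\begin{equation}
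(\check R_{23}\otimes1)(1\otimes\check R_{13})(\check R_{12}\otimes1)
=(1\otimes\check R_{12})(\check R_{13}\otimes1)(1\otimes\check R_{23}), \label{YB}
\end{equation}
where $\check R_{ij}=\check R_{m_im_j}$. On the family (\ref{m}) it is regular: suitably normalized, it extends holomorphically to $m'=m$ and equals the identity there.}

Since $\Pi$ only relabels the fermions and $R_{mm'}$ is even, the intertwining condition is
\begin{equation}
R_{mm'}\,(\Gamma+\lambda\Gamma')=(\lambda'\Gamma+\Gamma')\,R_{mm'} \label{int}
\end{equation}
at every point $P$. Multiply by $(m+1)(m'+1)$ and put $Y_+=m'\Phi+m\Phi'$, $Y_-=\Phi-\Phi'$. The condition becomes
\begin{equation}
\no{e^{2\omega}}\,(Y_-+Y_+)=(Y_--Y_+)\,\no{e^{2\omega}}\,. \label{int2}
\end{equation}
For $A\in W\oplus W'$ let $\partial_A$ be the odd derivation with $\partial_AB=\{A,B\}$ on $W\oplus W'$. For even $F$, Wick's rule reads
\[
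A\,\no{F}=\no{AF+\tfrac12\partial_AF}\,,\qquad \no{F}\,A=\no{AF-\tfrac12\partial_AF}\,.
\]
Hence (\ref{int2}) holds if $\partial_{Y_-}\omega=Y_+$. Using $\{\Phi,\psi_i\}=\phi_{\bar\imath}$ and the oddness of $m'$, the coefficient of $\psi_i$ in $\partial_{Y_-}\omega$ is
\[
-m'(P_i)\,\phi_i(P)+\sqrt{\rho_i}\,\sum_j\phi'_{\bar\jmath}(P)\,\phi'_j(P_i).
\]
By (\ref{bez}) for $m'$ at $Q=P_i$, this equals $m'(P)\phi_i(P)$. Likewise the coefficient of $\psi'_j$ is
\[
-m(P'_j)\,\phi'_j(P)+\sqrt{\rho'_j}\,\sum_i\phi_{\bar\imath}(P)\,\phi_i(P'_j)=m(P)\,\phi'_j(P).
\]
These are the coefficients of $Y_+$, which proves (\ref{int}). The operator $\no{e^{2\omega}}$ has constant term $1$ and so is nonzero. Invertibility follows from the spanning property of (\ref{span}).

Moving the graded permutations to the left turns (\ref{YB}) into
\begin{equation}
R_{23}R_{13}R_{12}=R_{12}R_{13}R_{23} \label{YB2}
\end{equation}
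in the Clifford algebra of $W_1\oplus W_2\oplus W_3$. Rescale $m_k\to\varepsilon_k^2m_k$. Both sides become polynomials in the $\varepsilon_k$, so it is enough to treat generic $\varepsilon_2,\varepsilon_3$. For all but finitely many $\varepsilon_1$ the triple product is irreducible and the two sides of (\ref{YB}) are invertible intertwiners. They therefore differ by a scalar $\zeta$. Taking determinants in (\ref{YB2}) shows that $\zeta$ is a root of unity of bounded order. Some value of $\zeta$ thus occurs for infinitely many $\varepsilon_1$, and by polynomiality it is valid for all $\varepsilon_1$. At $\varepsilon_1=0$ we have
\[
R_{1k}=\gamma_1\gamma_k\prod_{i=1}^{n_1}\big(1+m_k(P_i)\,[\psi_i,\psi_{\bar\imath}]\big),\qquad k=2,3,
\]
where $P_i$ and $\psi_i$ belong to the first factor. These two operators commute, and they are invertible for generic $\varepsilon_2,\varepsilon_3$. Their product is $\gamma_2\gamma_3$ times an even operator on the first factor, so it commutes with $R_{23}$. Hence $\zeta=1$.

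Finally, let $m'$ be close to $m$ in the family (\ref{m}). By (\ref{GG}) the fields $\Delta_{V_mV_{m'}}\Gamma(P)$ and $\Delta_{V_{m'}V_m}\Gamma(P)$ have the same anticommutators, and by (\ref{span}) each of them spans all the fermions. They are therefore related by a unique orthogonal transformation. It is holomorphic in the parameters and equals the identity at $m'=m$. Its lift to the spin group near the identity is an intertwiner, and by uniqueness it is proportional to (\ref{R}). This proves regularity.

The ordering of the poles, the trivializations and the square roots are to be chosen continuously. The matrix (\ref{R}) is thus a function on a covering of the space of parameters $(u,t)$, just as the 8-vertex weights of \cite{U} contain square roots of elliptic functions.

\subsection*{4. The vacuum curve}

To compare (\ref{R}) with the matrices of \cite{L} we need an invariant. The following one is a fermionic version of Krichever's vacuum curve \cite{Kr}. For an even invertible map $\check R:V\otimes V'\to V'\otimes V$, let $\mathcal S(\check R)$ be the set of $(x,y)\in(\mathbb C^*)^2$ for which there are odd operators $A$ on $V$ and $B$ on $V'$, not both zero, with
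\begin{equation}
\check R\,(A\otimes1+x\,\gamma\otimes B)=(B\otimes1+y\,\gamma\otimes A)\,\check R . \label{vac}
\end{equation}
We do not assume that $A$ and $B$ are linear in the fermions. So $\mathcal S$ is unchanged by the normalization of $\check R$ and by any changes of basis in $V$ and $V'$ that respect the grading, even ones that depend on both spectral parameters.

{\it For generic $m,m'$ in the family (\ref{m}), $\mathcal S(\check R_{mm'})$ is the part in $(\mathbb C^*)^2$ of the image of $P\mapsto(\lambda(P),\lambda'(P))$. This map is birational onto its image, so $\mathcal S$ is an irreducible curve of geometric genus $2M-1$.}

By (\ref{int}), $A=\Gamma(P)$ and $B=\Gamma'(P)$ solve (\ref{vac}) at $(\lambda(P),\lambda'(P))$, and they are nonzero by (\ref{GG}). For the converse, let $r$ be conjugation by $R_{mm'}$. It is an orthogonal transformation of $W\oplus W'$, and it preserves the degree of antisymmetrized monomials. Equation (\ref{vac}) reads
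\begin{equation}
r(A)+x\,r(B)=y\,A+B \label{vac2}
\end{equation}
and can be studied one degree at a time.

In degree one, put $a=\{A,\Gamma\}$ and $b=\{B,\Gamma'\}$. Taking the anticommutator of (\ref{vac2}) with $r(\Gamma+\lambda\Gamma')=\lambda'\Gamma+\Gamma'$ gives
\[
\frac{a}{1-x\lambda}=\frac{b}{1-y\lambda'} .
\]
This is a nonzero section of $\mathcal L$, so it has a pole at some point $P$. The left side shows that $\lambda(P)=1/x$, and the right side that $\lambda'(P)=1/y$. Thus $(x,y)$ is the image of $\sigma P$.

For the higher degrees we first check that $W$, $W'$, $rW$ and $rW'$ are generically pairwise complementary. If $r(A)=B$ with $A\in W$ and $B\in W'$, the same anticommutator gives $a=b$. This forces $a=0$ when $\lambda,\lambda'$ have no common pole. If $r(B)=A$ we get $a/\lambda=b/\lambda'$, which forces $a=0$ when they have no common zero. The conditions $rW\cap W=rW'\cap W'=0$ hold at $m'=m$, where $r$ exchanges $W$ and $W'$, and so they hold generically.

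Now let $A,B$ have degree at least three. Choose three linear forms on $W\oplus W'$ that vanish on $W'$, $rW$ and $rW'$ respectively. Their restrictions to $W$ can be prescribed at will. Contracting (\ref{vac2}) with all three removes $B$, $r(A)$ and $r(B)$. Every triple contraction of $A$ therefore vanishes, and $A=0$. In the same way $B=0$.

It remains to prove birationality. The fibre $\lambda=1$ consists of the $2M$ simple points $P_i$, so it is enough that $m'$ separate them. As a function of $u'$, $m'(P_i)$ has its poles on a translate of the theta divisor, and different points of $X$ give different translates. Also $m'(\sigma P_i)=-m'(P_i)$. Hence the $2M$ values are distinct for generic $u'$.

\medskip
Consider instead a generic $R$-matrix of \cite{L}, and restrict $A,B$ to combinations of the two gamma matrices of the first $\widehat{CH_q(2)}$ factor. Then (\ref{vac}) is a system of four linear equations in four unknowns. Its determinant has degree at most two in each of $x,y$, and it vanishes at the labels $(\lambda_1,\lambda'_1)$. So $\mathcal S$ contains a curve of genus at most one. {\it For $M\geq2$, no normalization or graded change of basis takes a generic matrix (\ref{R}) to one of these twisted products.}

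Moreover, the curve $\mathcal S$ with its two coordinates determines $\lambda$ and $\lambda'$ up to an automorphism of $\Sigma$. For $M\geq2$ there are finitely many automorphisms. Hence $\check R_{mm'}$ determines $(u,t)$ and $(u',t')$, modulo periods, up to finitely many choices. None of these $2M+2$ parameters can be gauged away, and in particular the solution is not of difference form.

\subsection*{5. Generalized $XY$ chains with arbitrary couplings}

Consider a chain with $\nu$ spins $1/2$ per site, and let $U=\mathbb C^{2^\nu}$ be the space of one site. Let $\chi_j$ be the column of the $2\nu$ Jordan-Wigner Majorana operators at site $j$, with $\{\chi_j,\chi_l^T\}=2\delta_{jl}$. Let $H$ be translation invariant and bilinear in the $\chi_j$, coupling sites at distance at most $M$. Up to a constant, $H$ is determined by its symbol $h(z)$:
\begin{equation}
[H,\chi(z)]=h(z)\chi(z),\qquad \chi(z)=\sum_jz^j\chi_j,\qquad h(1/z)^T=-h(z).
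\end{equation}
The symbol is a matrix Laurent polynomial with powers between $-M$ and $M$. Suzuki's hamiltonian \cite{S} is
\begin{equation}
H=-\sum_j\sum_{l=1}^M\big(J_l\,\sigma^x_j\sigma^x_{j+l}+J_{-l}\,\sigma^y_j\sigma^y_{j+l}\big)\,
\sigma^z_{j+1}\cdots\sigma^z_{j+l-1}+J_0\sum_j\sigma^z_j . \label{suz}
\end{equation}
It has $\nu=1$ and equals $i\sum_j\sum_{l=-M}^MJ_l\,\chi^y_j\chi^x_{j+l}$, so that
\begin{equation}
h(z)=2i\begin{pmatrix}0&f(z)\\-f(1/z)&0\end{pmatrix},\qquad f(z)=\sum_{l=-M}^MJ_lz^l .
\end{equation}

We use the setting of \cite{GP}, where the auxiliary space $V=U^{\otimes k}$ consists of $k$ sites. A Lax operator is a map $\check L:V\otimes U\to U\otimes V$, that is, an operator on $k+1$ sites. Its transfer matrix is $T={\rm tr}_V(L_{V,\Lambda}\cdots L_{V,1})$, where $L$ is $\check L$ followed by the ordinary permutation.

{\it For every such $H$ there are matrices $\check L(\xi)$ and $\check R(\xi,\xi')$, holomorphic near $\xi=\xi'=0$, which satisfy the Yang-Baxter and $RLL$ relations, with $\check L(0)=1$ and $\check R(\xi,\xi)=1$. The transfer matrices commute, and on any periodic spin chain of length $\Lambda>k$
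\begin{equation}
H=T^{-1}\frac{dT}{d\tau}\Big|_{\tau=0} \label{logder}
\end{equation}
along a suitable line $\xi(\tau)$ through $0$. One can take $k=(2\nu+1)M$ in general. For $\nu=1$, and so for (\ref{suz}) with any couplings, one can take $k=M$ and $\xi\in\mathbb C^{M+1}$.}

To include critical and degenerate couplings, we use a matrix form of (\ref{GG}) that needs no smooth curve. Call a $2\nu\times2\nu$ matrix function $G$ {\it admissible of length $k$} if it is holomorphic on the closed unit disc, uniformly close there to $z^k$, and satisfies $G(z)G(1/z)^T=1$ on the unit circle. We attach to it the bilinear analogue of the de Branges-Rovnyak kernel \cite{dBR},
\begin{equation}
\mathcal K_G(z,z')=\frac{1-G(z)G(z')^T}{1-zz'}=\sum_{p,q\geq0}\mathcal K_{pq}\,z^pz'^q .
\end{equation}

The symmetric block matrix $(\mathcal K_{pq})$ has rank at most $2\nu k$. To see this, let $\mathcal O$ be the space of vector functions holomorphic on the closed disc. For $|z'|<1$ the columns of $\mathcal K_G(\cdot,z')$ lie in $\mathcal O$, while
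\[
G(z)^{-1}\mathcal K_G(z,z')=\frac{G(1/z)^T-G(z')^T}{1-zz'}
\]
is holomorphic for $|z|\geq1$ and vanishes at infinity. If a combination $F$ of these columns lies in $G\mathcal O$, then $G^{-1}F$ is entire and vanishes at infinity, so $F=0$. The span of the columns thus embeds in $\mathcal O/G\mathcal O$. The dimension of this quotient is the number of zeros of $\det G$ in the disc, which is $2\nu k$ by Rouch\'e's theorem.

The corner $\mathcal B=(\mathcal K_{pq})_{p,q<k}$ is the identity for $G=z^k$. For admissible $G$ it therefore has a symmetric inverse square root near the identity. Its size equals the bound on the rank, so $\mathcal K_{pq}=\sum_{i,j<k}\mathcal K_{pi}(\mathcal B^{-1})_{ij}\mathcal K_{jq}$. Hence on $k$ sites we have a field
\begin{equation}
\Gamma_G(z)=\sum_{p\geq0}\sum_{i,j<k}z^p\,\mathcal K_{pi}\,(\mathcal B^{-1/2})_{ij}\,\chi_j,\qquad
\{\Gamma_G(z),\Gamma_G(z')^T\}=2\,\mathcal K_G(z,z'). \label{field}
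\end{equation}
For $G=z^k$ it is $\sum_{j<k}z^j\chi_j$. A single site corresponds to $G=z$.

Let $G,G'$ be commuting admissible functions of lengths $k,k'$. The two coproducts
\begin{equation}
\Gamma_G\otimes1+G\,\gamma\otimes\Gamma_{G'},\qquad
\Gamma_{G'}\otimes1+G'\,\gamma\otimes\Gamma_{G} \label{two}
\end{equation}
have the anticommutators $2\mathcal K_{GG'}$ and $2\mathcal K_{G'G}$, which are equal. The first $k+k'$ Taylor coefficients of either one form a basis of the Majorana operators, since this is so for $G=z^k$, $G'=z^{k'}$. The other coefficients are fixed by their anticommutators with this basis. There is thus a unique orthogonal transformation taking the first field to the second, and it is close to the identity. Let $\check R_{GG'}$ be its lift near the identity of the spin group.

For three commuting functions, the two sides of (\ref{YB}) act in the same way on the triple coproduct, so they induce the same orthogonal transformation. Both are close to the identity in the spin group, so they are equal. Given a commuting holomorphic family $G_\xi$ with $G_0=z^k$, set
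\[
\check R(\xi,\xi')=\check R_{G_\xi G_{\xi'}},\qquad \check L(\xi)=\check R_{G_\xi,\,z}.
\]
The $RLL$ relation is (\ref{YB}) with third function $z$. It gives $[T(\xi),T(\xi')]=0$ in the usual way.

At $\xi=0$ the Lax operator stores the incoming spin in the auxiliary space and releases the one stored $k$ steps earlier. So $T(0)$ is the translation by $k$ sites, and the right side of (\ref{logder}) is the sum $\sum_j\ell_j$ of the translates of $\ell=d\check L/d\tau|_{0}$. This density is bilinear in $\chi_0,\ldots,\chi_k$. Differentiating the relation that intertwines the two fields (\ref{two}) gives
\[
\Big[\ell,\sum_{j=0}^kz^j\chi_j\Big]=z\,\dot\Gamma^{(1,\ldots,k)}-\dot\Gamma^{(0,\ldots,k-1)}-\dot G\,\chi_k ,
\]
where the dot is $d/d\tau$ at $0$ and the superscripts indicate the sites. Translate this by $j$ sites, multiply by $z^j$ and sum over $j$. The terms with $\dot\Gamma$ cancel, and we find that $\sum_j\ell_j$ has symbol $-z^{-k}\dot G$. Two bilinear densities with the same symbol differ by telescoping terms, which drop out on a periodic chain. Therefore (\ref{logder}) holds as soon as
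\begin{equation}
G_{\xi(\tau)}(z)=z^k\big(1-\tau h(z)+O(\tau^2)\big). \label{tangent}
\end{equation}

To construct such a family, write $h=h_0+\beta(z)-\beta(1/z)$, with $h_0$ traceless and $\beta=\sum_{l=1}^M\beta_lz^l$ scalar. For $\nu=1$, $h_0^2$ is a scalar Laurent polynomial, invariant under $z\to1/z$. Take $\xi=(\tau,s_1,\ldots,s_M)$ and
\begin{equation}
G_\xi=z^M\,\frac{s-\tau h_0}{d},\qquad s=1+\sum_{l=1}^Ms_l(z^l+z^{-l}),\qquad
d(z)\,d(1/z)=s^2-\tau^2h_0^2 , \label{G1}
\end{equation}
where $d$ is a polynomial of degree at most $2M$, close to $1$. The implicit function theorem provides $d$ holomorphically in $\xi$. Indeed, the linearized map $p(z)\mapsto p(z)+p(1/z)$ is a bijection onto the symmetric Laurent polynomials of degree at most $2M$. The $G_\xi$ are admissible of length $M$ and commute. To first order $d=1+2\sum_ls_lz^l$, so (\ref{tangent}) holds along $s_l=\tau\beta_l$.

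For general $\nu$, the same theorem gives $\det(1+\tau h_0/2)=p_+(z)p_-(1/z)$, with polynomials of degree at most $2\nu M$ and $p_-(0)=1$. Since $h_0$ is traceless, $p_\pm=1+O(\tau^2)$. Take $\xi=\tau$ and
\begin{equation}
G_\tau=z^{(2\nu+1)M}\;\frac{1-\tau h_0/2}{1+\tau h_0/2}\;\frac{p_-(1/z)}{p_-(z)}\;\frac{1+\tau\beta(1/z)}{1+\tau\beta(z)} .
\end{equation}
Each factor satisfies $G(z)G(1/z)^T=1$. By Cramer's rule, $G_\tau$ is a matrix polynomial divided by $p_+(z)p_-(z)(1+\tau\beta(z))$, so it is admissible. These matrices commute and satisfy (\ref{tangent}). This completes the proof.

\medskip
Let us now identify the quantum group of the chain (\ref{suz}). Take generic couplings, so that $f$ has $2M$ simple zeros in $\mathbb C^*$, none of which is an $M$-th root of unity or a zero of $f(1/z)$. The left eigenvectors $(1,w)$ of $h(z)$ are parametrized by
\begin{equation}
\Sigma:\ \ w^2=-\frac{f(z)}{f(1/z)},\qquad \sigma(z,w)=(1/z,1/w).
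\end{equation}
This curve has genus $2M-1$. The involution has no fixed points, because $w^2=-1$ at $z=\pm1$. The quotient $X$ is the hyperelliptic curve $y^2=(x^2-4)f(z)f(1/z)$, with $x=z+1/z$, which has genus $M$. By (\ref{field}) and (\ref{G1}), the field $(1,w)\,\Gamma_{G_\xi}(z)$ satisfies (\ref{GG}) with
\begin{equation}
c(P,P')=2\,\frac{1+ww'}{1-zz'},\qquad
\lambda=z^M\,\frac{s(z)+2i\tau\,wf(1/z)}{d(z)} . \label{hyp}
\end{equation}

This kernel has the properties (i) and (ii). Its denominator vanishes on $P'=(1/z,\pm1/w)$, and the numerator cancels the component with the minus sign. The bundle $\mathcal L$ is given by the polar divisor of $w$ minus that of $z$, and has degree $2M-2$. A holomorphic section is a function $\alpha_0(z)+\alpha_1(z)w$ that vanishes at both points over $z=\infty$ and has at most the poles of $w$. Those poles are simple and lie at branch points, so $\alpha_0$ and $\alpha_1$ have no poles at all, and hence are zero.

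For small $\xi$, the function $\lambda$ is holomorphic and close to $z^M$ over the closed disc, where it has $2M$ zeros. Since $\lambda\circ\sigma=1/\lambda$, it has no other zeros. So $m=(1+\lambda)/(1-\lambda)$ is odd, with $2M$ simple poles near $z^M=1$. By the classification of sect.~2, the auxiliary space is the irrep $V_m$. (The sign of $\gamma$ can be matched by exchanging the labels of $P_1$ and $\sigma P_1$.) In the same way, a physical spin is the two-dimensional irrep with $m=(1+z)/(1-z)$. By uniqueness of the intertwiner, {\it both the $R$-matrix and the Lax operator of the generic Suzuki chain are given by (\ref{R}) with the data (\ref{hyp})}, up to normalization and the choice of bases.

For $M=1$, choose generic $Z_1,Z_2$ with $w_1w_2=-1$ and $z_1z_2\neq1$, and put $Z_3=\sigma Z_1$, $Z_4=\sigma Z_2$. Then $c_{12}=c_{34}=0$, and (\ref{extra}) holds after rescaling the generators. We are back to the algebra $\widehat{CH_q(2)}$ and the $XY$ chain in a magnetic field of \cite{U}.

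\subsection*{6. Comments}

Relaxing the Clifford relations to centrality has given $2^M$-dimensional solutions to the Yang-Baxter equation for every curve of genus $M$. The hyperelliptic ones contain all $2M+1$ couplings of the generalized $XY$ chain within a single algebra. It is natural to expect the twisted products of \cite{L} to reappear when the curve degenerates into elliptic components, but we have not studied this limit.

All the solutions found here are free fermionic. Their weights are complex in general, and we have not determined when they can be made positive. The size of the auxiliary space for $\nu>1$ is not claimed to be minimal.

The Hubbard $R$-matrix is obtained by coupling two free fermionic $R$-matrices (see \cite{Z} for a recent account). Whether two copies of (\ref{R}) can be coupled in a similar way is an open question. A positive answer would give interacting chains attached to curves of higher genus.

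\end{document}
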